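\documentclass[aps,prl,preprint,citeautoscript]{revtex4-2}
\usepackage{amsmath}
\setcitestyle{super}
\begin{document}
\title{Macroscopic Local Realism Fails up to Its Absolute Limit:
Linear-Optical Bell Tests with Uncertainties Comparable to the Total Photon Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macroscopic local realism allows a distant measurement to alter a photon
count, but by no more than $M$ photons. With passive linear optics and $N$
photons at each site, its failure has been predicted for $M$ at most of order
$\sqrt{N}$. We prove that it fails for every $M<N/2$, at any nonzero
detection efficiency. No larger range is possible, since for $M\geq N/2$ the
premise is empty. We also show that a Bell inequality can be violated with
gaussian noise of any size, even noise exceeding $N$. The tests use many
modes and many settings, and rely on rare events.
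\end{abstract}
\maketitle

Bell's theorem \cite{bell} rules out local hidden variables as an account of
quantum correlations, and experiments \cite{expt} bear it out. In these
experiments each result is decided by one particle. A nonlocal influence able
to redirect a single particle would be enough to explain them.

Reid \cite{reid,reidlong} asked whether a much larger influence is needed.
Her premise of ``macroscopic local realism'' lets a measurement at one site
shift a photon count at the other by up to $M$ photons. She considered about
$N$ photons at each site, measured with beam splitters, phase shifts and
photodetectors, and predicted a Bell violation that survives gaussian noise
of standard deviation up to $\sigma\approx0.26\sqrt N$. This contradicts the
premise when $M\ll\sigma$. The excluded shift is large in absolute terms, but
is a vanishing fraction of the beam.

Later work with measurements of this kind has remained at or below the scale
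$\sqrt N$. This includes tests with many pairs \cite{pairs}, quantitative
versions of the premise \cite{delta}, and the violations found by Gallego and
Daki\'c \cite{gd} for collective measurements of resolution $\sqrt N$. There
are well-known arguments that coarse measurements of intensity behave
classically \cite{kb,nw}. Failure of local realism at a much coarser
resolution has been predicted by Jeong, Paternostro and Ralph \cite{jpr}, and
by Thenabadu {\it et al.} \cite{then}, but there the measuring apparatus
contains a nonlinear medium, which rotates one macroscopically distinct state
into another. The question remains how large a shift can be excluded when the
apparatus is linear.

Here we answer this question exactly. Every shift $M<N/2$ can be excluded,
and no other. The inequality we use comes from the communication complexity
of set disjointness \cite{razborov}. Such bounds are known to give Bell
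inequalities that tolerate very inefficient detectors, as shown by Massar
\cite{massar} and, for disjointness in particular, by Laplante {\it et al.}
\cite{laplante}. What we add is a state for which the inequality is violated
even if a nonlocal influence may change a count by almost the whole beam.

We first state the premise. Let $x$ and $y$ be the settings at two separated
sites $A$ and $B$, and let $i$ and $j$ be the results. Macroscopic local
realism at scale $M$ asserts that there are hidden variables $\lambda$, with a
distribution independent of the settings, and real numbers $u(x,\lambda)$ and
$v(y,\lambda)$, such that with probability one
\begin{equation}
|i-u(x,\lambda)|\leq M,\qquad |j-v(y,\lambda)|\leq M .
\label{mlr}
\end{equation}
The joint distribution of $i$ and $j$ for given $\lambda$ is otherwise
arbitrary, and may depend on both settings. Reid's model, Eqs.~(3)--(5) of
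Ref.~\onlinecite{reid}, is a special case, as one sees by including her local
random values in $\lambda$. The case $M=0$ is ordinary local realism.

We consider experiments in which each site receives $N$ photons in $D$ modes.
The setting selects a passive interferometer, and one detector of efficiency
$\eta$ counts the photons in one output mode, so that $0\leq i,j\leq N$. For
$M\geq N/2$ the choice $u=v=N/2$ satisfies (\ref{mlr}) whatever the
statistics. At $M=(N-1)/2$ the premise says only that, for given $\lambda$
and a given local setting, the counts $0$ and $N$ are not both possible.
Nothing done at the other site can turn a dark detector into one that
registers the entire beam. (Reid's variable is the difference between two
outputs. Without loss this is $2i-N$, for which all values of $M$ are
doubled.)

Noise is modeled as in Ref.~\onlinecite{reid}. The detectors display readings
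$I=i+noise$ and $J=j+noise$, where the two noise terms are independent
gaussians of mean zero and standard deviation $\sigma$. We prove the following
for all $N\geq1$ and $0<\eta\leq1$.

(I) There is an experiment whose counts contradict (\ref{mlr}) for every
$M<N/2$. For any $\sigma$, its readings cannot be explained by adding the
independent gaussian noise to counts that obey (\ref{mlr}).

(II) For fixed $\eta$ and $0<\epsilon<1$, the range $M\leq(1-\epsilon)N/2$ is
excluded with a number of modes polynomial in $N$.

(III) For every $\sigma>0$ and $M<N/4$ there is an experiment whose readings
themselves contradict (\ref{mlr}), with $I,J$ in place of $i,j$. Here the
hidden variable theory is free to explain the noise as it likes. In
particular, no amount of gaussian noise restores local realism for all linear
measurements.

Our state depends on an integer $n$, which will be large, and on $r$
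permutations $\pi_1,\dots,\pi_r$ of $\{1,\dots,N\}$. Put $d=n+1$. The modes
at each site are labeled by strings $(k_1,\dots,k_r)$ with entries in
$\{0,\dots,n\}$, so that $D=d^r$. With $\hat a$ and $\hat b$ the boson
operators at $A$ and $B$, the state is
\begin{equation}
|\psi\rangle\propto\sum_{\{k_{l,s}\}}\ \prod_{l=1}^{N}
\hat a^\dagger_{k_{l,1},\dots,k_{l,r}}\,
\hat b^\dagger_{k_{\pi_1(l),1},\dots,k_{\pi_r(l),r}}|{\rm vac}\rangle ,
\label{state}
\end{equation}
where each of the $rN$ indices $k_{l,s}$ runs from $0$ to $n$.

This state is a relative of the valence-bond states \cite{aklt}, as is seen by
labeling the photons. Regard the mode space of a photon as a product of $r$
factors, each of dimension $d$. For every $l$ and $s$, place the $s$th factor
of photon $\pi_s(l)$ at $A$ and the $s$th factor of photon $l$ at $B$ in the
state $|\Phi\rangle=d^{-1/2}\sum_{k=0}^n|k\rangle|k\rangle$. We call this a
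bond between the two photons. Let $|\chi\rangle$ be the product of all $rN$
bonds, and let $\hat S$ project onto states symmetric in the photons at each
site. Then
\begin{equation}
|\psi\rangle=\hat S|\chi\rangle/\|\hat S|\chi\rangle\| ,\qquad
0<\|\hat S|\chi\rangle\|\leq1 .
\label{sym}
\end{equation}
The norm is nonzero because $|\chi\rangle$ has no negative coefficients. We
define $h$ as the largest number such that some $h$ photons at $A$ have no
bond to some $h$ photons at $B$. For $r=N$ and $\pi_s(l)=l+s \pmod N$, every
photon at $A$ is bonded to every photon at $B$, and $h=0$.

The settings are strings of $n$ bits, $x,y\in\{0,1\}^n$. Writing $|x|$ for the
number of ones in $x$, we define
\begin{equation}
|\alpha_x\rangle=\frac{|0\rangle+\sum_{k=1}^n x_k|k\rangle}{\sqrt{1+|x|}},
\qquad
|\beta_y\rangle=\frac{|0\rangle-\sum_{k=1}^n y_k|k\rangle}{\sqrt{1+|y|}} .
\end{equation}
The interferometer at $A$ sends the mode with wave function
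$|\alpha_x\rangle^{\otimes r}$ to the detector, and the one at $B$ does the
same for $|\beta_y\rangle^{\otimes r}$. Beam splitters and phase shifts
suffice for this \cite{reck}. The vectors, familiar from communication
complexity \cite{dewolf}, are chosen so that
\begin{equation}
\langle\alpha_x,\beta_y|\Phi\rangle=
\frac{1-x\cdot y}{\sqrt{d\,(1+|x|)(1+|y|)}},\qquad x\cdot y=\sum_k x_ky_k .
\label{bond}
\end{equation}

We average the measured probabilities over two ensembles of settings. In
ensemble $0$ the pairs $(x_k,y_k)$ are independent, and equal $(0,0)$, $(1,0)$
or $(0,1)$ with probabilities $1/2$, $1/4$, $1/4$. Thus $x\cdot y=0$. For
ensemble $1$ we draw from ensemble $0$, choose one position $k$ uniformly, and
reset $x_k=y_k=1$. Thus $x\cdot y=1$. The averaged probabilities are written
$P_0$ and $P_1$. The ensembles serve only as weights in the analysis of the
data, and the two observers may choose their settings independently.

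We begin with the prediction of macroscopic local realism. Take any functions
$f$ and $g$ from $\{0,1\}^n$ to $\{0,1\}$, and let $Z_0$ and $Z_1$ be the
averages of $f(x)g(y)$ in the two ensembles. We will show that
\begin{equation}
Z_0\leq4Z_1+e^{-n/16}.
\label{rect}
\end{equation}
This is a form of Razborov's lemma \cite{razborov}. We include a proof in
order to have explicit constants. It uses the ensemble of Bar-Yossef
{\it et al.} \cite{bjks} and the entropy argument of Ref.~\onlinecite{imr}.

Ensemble $0$ can be generated by first choosing a uniformly random subset $K$
of $\{1,\dots,n\}$. One then chooses $x$ uniformly among strings that vanish
outside $K$, and independently $y$ uniformly among strings that vanish on $K$.
Let $F$ and $G$ be the averages of $f$ and $g$ for given $K$, so that
$Z_0=\langle FG\rangle_K$. Suppose $FG>0$. For $k\in K$ let $\gamma_k$ be the
mean of $(-1)^{x_k}$ given $K$ and $f(x)=1$. For $k\notin K$ let $\gamma_k$ be
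the mean of $(-1)^{y_k}$ given $K$ and $g(y)=1$.

Given $K$ and $f(x)=1$, the string $x$ has entropy $|K|\ln2-\ln(1/F)$. This
cannot exceed the sum of the entropies of its bits, and bit $k$ has entropy at
most $\ln2-\gamma_k^2/2$. Hence $\sum_{k\in K}\gamma_k^2\leq2\ln(1/F)$, and
likewise $\sum_{k\notin K}\gamma_k^2\leq2\ln(1/G)$. Counting terms with $FG=0$
as zero, and using the concavity of $t\ln(1/t)$, we obtain
\begin{equation}
W\equiv\Big\langle FG\sum_{k=1}^n\gamma_k^2\Big\rangle_K
\leq2\Big\langle FG\ln\frac1{FG}\Big\rangle_K\leq2Z_0\ln\frac1{Z_0}.
\label{entropy}
\end{equation}

Now fix a position $k$ and the set $L=K\setminus\{k\}$. Average over all
other bits of $x$ and $y$, distributed as above. Write the resulting averages
of $f$ as $\bar F(1+\xi)$ for $x_k=0$ and $\bar F(1-\xi)$ for $x_k=1$.
Similarly write those of $g$ as $\bar G(1+\zeta)$ and $\bar G(1-\zeta)$. Here
$\xi,\zeta\in[-1,1]$, and we set them to zero when the corresponding prefactor
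vanishes. If $k\in K$, then $FG=\bar F\bar G(1+\zeta)$ and $\gamma_k=\xi$. If
$k\notin K$, then $FG=\bar F\bar G(1+\xi)$ and $\gamma_k=\zeta$. The two cases
are equally likely, so averaging over uniform $k$ and $L$ gives
\begin{align}
Z_0&=\big\langle\bar F\bar G\,[1+(\xi+\zeta)/2]\big\rangle_{k,L},\nonumber\\
Z_1&=\big\langle\bar F\bar G\,(1-\xi)(1-\zeta)\big\rangle_{k,L},\label{three}\\
2W/n&=\big\langle\bar F\bar G\,[(1+\zeta)\xi^2+(1+\xi)\zeta^2]\big\rangle_{k,L}.
\nonumber
\end{align}
For all $\xi,\zeta\in[-1,1]$,
\begin{equation}
1+(\xi+\zeta)/2\leq2(1-\xi)(1-\zeta)+2[(1+\zeta)\xi^2+(1+\xi)\zeta^2].
\label{point}
\end{equation}
To check this, put $w=\xi+\zeta$. The right side minus the left side is
$1-5w/2+2w^2+2\xi\zeta(w-1)$. If $w\geq1$ the last term is nonnegative, and
the remaining quadratic is positive. If $w\leq1$ we use $\xi\zeta\leq w^2/4$
to get the lower bound $(2-5w+3w^2+w^3)/2$. This is positive for
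$-2\leq w\leq0$, since there $3w^2+w^3\geq0$. For $0\leq w\leq1$ we have
$w^3\geq w^2-w/4$, and the quadratic $2-21w/4+4w^2$ has no real root.

Equations (\ref{entropy})--(\ref{point}) give
$Z_0\leq2Z_1+(8/n)Z_0\ln(1/Z_0)$. If $Z_0\geq e^{-n/16}$ the last term is at
most $Z_0/2$, and so $Z_0\leq4Z_1$. Otherwise (\ref{rect}) is immediate. This
proves (\ref{rect}).

To apply it, fix a real threshold $T$. For each $\lambda$ let $f(x)=1$ exactly
when $u(x,\lambda)\geq T$, and $g(y)=1$ exactly when $v(y,\lambda)\geq T$.
According to (\ref{mlr}), results $i,j\geq T+M$ imply $f(x)g(y)=1$, and
$f(x)g(y)=1$ implies $i,j\geq T-M$. We average (\ref{rect}) over $\lambda$,
whose distribution is the same for all settings, and find
\begin{equation}
P_0(i,j\geq T+M)\leq4P_1(i,j\geq T-M)+e^{-n/16}.
\label{bellineq}
\end{equation}
This Bell inequality follows from macroscopic local realism with no
approximation. It holds for any real-valued results obeying (\ref{mlr}), and
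involves no fair-sampling assumption.

We turn to the quantum prediction for the state (\ref{state}), taking first
$\eta=1$. Let $\hat\Pi^A_l$ project photon $l$ at $A$ onto
$|\alpha_x\rangle^{\otimes r}$, and define $\hat\Pi^B_l$ similarly. The
projector onto the counts $(i,j)$ is
\begin{equation}
\hat E_{ij}=\sum_{|U|=i,\ |V|=j}\ \prod_{l\in U}\hat\Pi^A_l
\prod_{l\notin U}(1-\hat\Pi^A_l)\prod_{l\in V}\hat\Pi^B_l
\prod_{l\notin V}(1-\hat\Pi^B_l),
\end{equation}
where $U$ and $V$ are sets of photons at $A$ and $B$. It commutes with
$\hat S$.

Suppose $x\cdot y=1$. By (\ref{bond}), every term in which a bond joins $U$ to
$V$ annihilates $|\chi\rangle$. The counts $(i,j)$ can therefore occur only if
there are sets $U$ and $V$ of these sizes with no bond between them. This
requires $\min(i,j)\leq h$. It also requires $i+j\leq N$, because $\pi_1(V)$
must be disjoint from $U$. Loss can only lower the counts, so for every $\eta$
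\begin{equation}
\min(i,j)\leq h\quad\mbox{and}\quad i+j\leq N
\qquad\mbox{with certainty, if } x\cdot y=1.
\label{zero}
\end{equation}

Suppose instead $x\cdot y=0$. The amplitude (\ref{bond}) is then at least
$d^{-3/2}$. The vector in which all photons occupy the detected modes is
symmetric, so its overlap with $\hat S|\chi\rangle$ equals its overlap with
$|\chi\rangle$, which is a product of $rN$ such amplitudes. Using (\ref{sym}),
and requiring that all $2N$ photons be detected, we have
\begin{equation}
P_0(i=j=N)\geq p\equiv\eta^{2N}(n+1)^{-3rN}.
\label{pos}
\end{equation}
Thus for $h=0$ a single photon at one detector guarantees darkness at the
other throughout ensemble $1$. In ensemble $0$ both detectors sometimes
receive the whole beam.

Now set $T=N-M$ in (\ref{bellineq}). The left side is at least $p$. If
$N-2M>h$, the first term on the right vanishes by (\ref{zero}). Macroscopic
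local realism then requires $p\leq e^{-n/16}$, which is false as soon as
\begin{equation}
n>48\,rN\ln(n+1)+32N\ln(1/\eta).
\label{cond}
\end{equation}
This holds for all large $n$. Entangling every pair of photons costs only a
power of $n$ in probability, whereas the classical allowance falls
exponentially. Taking $r=N$ and $h=0$, we have a violation for every $M<N/2$.

The distribution of the readings is that of the counts convolved with a
gaussian. The characteristic function of a gaussian has no zeros, so a theory
that reproduces the readings by adding this independent noise must reproduce
the counts too. This completes the proof of (I).

For (II) we use fewer bonds. Let $t=\lceil\epsilon N\rceil$, and choose the
$r$ permutations independently and uniformly at random. For given sets $U$ and
$V$ of size $t$, one permutation maps $V$ outside $U$ with probability at most
$(1-t/N)^t\leq e^{-\epsilon t}$. There are at most
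$(eN/t)^{2t}\leq(e/\epsilon)^{2t}$ pairs of such sets. If
$r>(2/\epsilon)\ln(e/\epsilon)$, the expected number of pairs with no bond is
less than one. Some choice of permutations therefore has
$h\leq t-1<\epsilon N$, and then $N-2M>h$ whenever $M\leq(1-\epsilon)N/2$.
Since $r$ does not depend on $N$, condition (\ref{cond}) is met with
$n=O(N\ln N)$, and $D=(n+1)^r$ is polynomial in $N$.

For (III) we apply (\ref{bellineq}) directly to the readings. It is enough to
take $r=1$, for which (\ref{state}) becomes
$(\sum_k\hat a_k^\dagger\hat b_k^\dagger)^N|{\rm vac}\rangle$, the $N$-pair
component of multimode parametric down-conversion. Let $Q(z)$ be the
probability that a standard gaussian variable exceeds $z$, and put
\begin{equation}
\Delta=\frac{N/2-2M}{\sigma}>0,\qquad z=\frac{\ln(8/p)}{2\Delta},\qquad
T=N-M+\sigma z .
\end{equation}
Then $T+M=N+\sigma z$, and (\ref{pos}) gives
$P_0(I,J\geq T+M)\geq p\,Q(z)^2$. Also $T-M=N/2+\sigma(z+\Delta)$. In ensemble
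$1$ we have $i+j\leq N$, and because $Q$ is decreasing and log-concave,
\begin{equation}
Q\Big(\frac{T-M-i}{\sigma}\Big)\,Q\Big(\frac{T-M-j}{\sigma}\Big)
\leq Q(z+\Delta)^2\leq e^{-2z\Delta}Q(z)^2=\frac p8\,Q(z)^2 .
\end{equation}
The second step follows by shifting the variable in the integral for $Q$.
Hence
\begin{equation}
P_0(I,J\geq T+M)-4P_1(I,J\geq T-M)\geq\frac p2\,Q(z)^2
\geq\frac{p}{4\pi}\,e^{-(z+1)^2},
\end{equation}
where we have kept only the interval $[z,z+1]$ in that integral. Inequality
(\ref{bellineq}) is violated when
\begin{equation}
n/16>\ln(4\pi/p)+(z+1)^2 .
\end{equation}
The right side grows only as $\ln^2n$, so this holds for large $n$, proving
(III). For fixed $\eta$ and fixed $M/N<1/4$ we have $z=O(\sigma\ln n)$, and
the number of modes needed is at most of order $N+\sigma^2$, up to logarithmic
factors. With $M=0$, (\ref{bellineq}) is an ordinary Bell inequality for the
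binary outcomes ``reading at least $T$'' and ``reading below $T$''. It is
violated at noise levels for which the bound was previously
$\sigma\approx0.26\sqrt N$ and is now absent altogether.

The large number of settings in (I) cannot be replaced by a fixed number, as
follows from an adaptation of the argument of Refs.~\onlinecite{tds,ram}.
Suppose that $A$ has $m$ settings, and put $q=\lfloor N/m\rfloor$. Assign a
separate group of $q$ labeled photons to each setting $x$, and let $\kappa_x$
be the number of them that would be detected at that setting. The $\kappa_x$
refer to different photons and so have a joint quantum distribution. Let
$\lambda$ consist of all the $\kappa_x$ and, for each $y$, a count $v(y)$ drawn
from the conditional distribution at $B$. Put $j=v(y)$, and draw
$i-\kappa_x\in[0,N-q]$ from its quantum distribution given $x$, $y$,
$\kappa_x$ and $j$. This reproduces the statistics, and satisfies (\ref{mlr})
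with $u=\kappa_x+(N-q)/2$ and $M=(N-q)/2$. To reach $M=(N-1)/2$ one therefore
needs more than $N$ settings at each site.

The event that violates the premise in (I) is rare, but it can be made almost
certain by using more detectors. Send $R$ independent copies of the state
through separate channels with common settings $x$ and $y$, and assume
(\ref{mlr}) for the counts $i_c,j_c$ of each channel $c$. Summing
(\ref{bellineq}) over the channels gives
\begin{equation}
P_0(i_c=j_c=N\mbox{ for some }c)\leq
4\sum_{c=1}^RP_1(i_c,j_c\geq N-2M)+Re^{-n/16}.
\end{equation}
Take $h=0$, $M<N/2$ and $R=\lceil n/p\rceil$. Quantum mechanics makes the sum
zero and the left side at least $1-e^{-n}$, while the last term tends to zero
as $n$ grows. As in Hardy's argument \cite{hardy}, the absence of certain
events forces another event to be almost impossible, and that event is now
predicted to occur in almost every run. Here $N$ is the photon number per
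channel, and not per site.

These are results of principle, and we do not propose a practical experiment.
The tests use $2^n$ settings. The guaranteed probability $p$ is
$e^{-O(N\ln N)}$ in case (II) and smaller still in case (I), and spurious
coincidences in ensemble $1$ must be kept below a comparable level. For the
same reason we do not decide whether a violation of fixed size can survive the
limit $N\to\infty$ at a resolution coarser than $\sqrt N$, which is the
question raised in Ref.~\onlinecite{gd}. Nor have we shown that the range
$M<N/4$ in (III) is the best possible. The reach of Reid's premise is however
settled. With linear optics and one photon counter at each site, quantum
mechanics contradicts it at every scale at which it restricts the counts at
all.

\begin{thebibliography}{99}
\bibitem{bell} J. S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{expt} B. Hensen {\it et al.}, Nature {\bf 526}, 682 (2015);
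M. Giustina {\it et al.}, Phys. Rev. Lett. {\bf 115}, 250401 (2015);
L. K. Shalm {\it et al.}, Phys. Rev. Lett. {\bf 115}, 250402 (2015).
\bibitem{reid} M. D. Reid, Phys. Rev. Lett. {\bf 84}, 2765 (2000);
arXiv:quant-ph/0010023.
\bibitem{reidlong} M. D. Reid, Phys. Rev. A {\bf 62}, 022110 (2000);
arXiv:quant-ph/0009016.
\bibitem{pairs} J.-D. Bancal, C. Branciard, N. Brunner, N. Gisin, S. Popescu
and C. Simon, arXiv:0810.0942; H. S. Poh {\it et al.}, arXiv:1704.00969;
A. Bene Watts, N. Yunger Halpern and A. Harrow, arXiv:1911.09122.
\bibitem{delta} M. D. Reid, arXiv:1612.08883; M. D. Reid and Q. Y. He,
arXiv:1905.10148.
\bibitem{gd} M. Gallego and B. Daki\'c, Phys. Rev. Lett. {\bf 127}, 120401
(2021); see also their arXiv:2409.03001.
\bibitem{kb} J. Kofler and \v{C}. Brukner, Phys. Rev. Lett. {\bf 99}, 180403
(2007).
\bibitem{nw} M. Navascu\'es and H. Wunderlich, Proc. R. Soc. A {\bf 466}, 881
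(2010).
\bibitem{jpr} H. Jeong, M. Paternostro and T. C. Ralph, Phys. Rev. Lett.
{\bf 102}, 060403 (2009).
\bibitem{then} M. Thenabadu, G.-L. Cheng, T. L. H. Pham, L. V. Drummond,
L. Rosales-Z\'arate and M. D. Reid, Phys. Rev. A {\bf 102}, 022202 (2020);
arXiv:1906.04900.
\bibitem{razborov} A. A. Razborov, Theor. Comput. Sci. {\bf 106}, 385 (1992).
\bibitem{massar} S. Massar, Phys. Rev. A {\bf 65}, 032121 (2002).
\bibitem{laplante} S. Laplante, M. Lauri\`ere, A. Nolin, J. Roland and
G. Senno, Quantum {\bf 2}, 72 (2018); arXiv:1606.09514.
\bibitem{aklt} I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Phys. Rev.
Lett. {\bf 59}, 799 (1987).
\bibitem{reck} M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys.
Rev. Lett. {\bf 73}, 58 (1994).
\bibitem{dewolf} R. de Wolf, SIAM J. Comput. {\bf 32}, 681 (2003);
S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary and R. de Wolf, J. ACM
{\bf 62}, 17 (2015).
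\bibitem{bjks} Z. Bar-Yossef, T. S. Jayram, R. Kumar and D. Sivakumar,
J. Comput. Syst. Sci. {\bf 68}, 702 (2004).
\bibitem{imr} R. Impagliazzo, C. Moore and A. Russell, SIAM J. Discrete Math.
{\bf 28}, 173 (2014).
\bibitem{tds} B. M. Terhal, A. C. Doherty and D. Schwab, Phys. Rev. Lett.
{\bf 90}, 157903 (2003).
\bibitem{ram} R. Ramanathan, T. Paterek, A. Kay, P. Kurzy\'nski and
D. Kaszlikowski, Phys. Rev. Lett. {\bf 107}, 060405 (2011).
\bibitem{hardy} L. Hardy, Phys. Rev. Lett. {\bf 71}, 1665 (1993).
\end{thebibliography}
\end{document}
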